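\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Condorcet-loser dominance by adjacent swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This paper gives a short proof of a theorem of Doi and Nakamura (2026): with three or more alternatives, a scoring rule Condorcet-loser-dominates a given non-Borda scoring rule exactly when it is the Borda rule.
  We start from a profile at which everything is tied and let some voters exchange two adjacent alternatives.
  One construction covers all pairs of rules and all numbers of alternatives.
  The proof needs no induction, no division into cases, and no earlier result.
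\end{abstract}

\section{Introduction}

An alternative can win a plurality election even though each of its rivals would defeat it in a majority vote.
An alternative defeated by all of its rivals is called a \textit{Condorcet loser}, and the objection to electing one goes back to \citet{borda1784}.
In Table \ref{tab:intro}, for instance, A has the most first places but loses to both B and C by three votes to four.
The \textit{Borda rule}, which awards $2$, $1$, and $0$ points for the three places, elects B with $9$ points, against $6$ each for A and C.

\begin{table}[h]
  \centering
  \caption{A plurality winner that is a Condorcet loser}
  \label{tab:intro}
  \begin{tabular}{|c|c|c|} \hline
    3 voters & 2 voters & 2 voters \\ \hline
    A & B & C \\ \hline
    B & C & B \\ \hline
    C & A & A \\ \hline
  \end{tabular}
\end{table}

Other ways of awarding points give other \textit{scoring rules}, and each of them sometimes elects a Condorcet loser \citep{fishburn1976,okamoto2019}.
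One may still ask whether some of these rules are uniformly safer than others.
A rule $f$ \textit{Condorcet-loser-dominates (CL-dominates)} a rule $f'$ if $f'$ elects a Condorcet loser whenever $f$ does, but not conversely.
\citet{doi2026} proved that no scoring rule except the Borda rule CL-dominates another one.\footnote{They credit the definition to a 2024 paper, with Doi as first author, that compares the plurality rule with the other scoring rules for three alternatives.}
Their proof, the only one we know of, is an induction on the number of alternatives.
It treats six cases for three alternatives, proves a lemma on shortening score vectors, and then treats four further cases.

We prove the same theorem with a single construction.
When a voter exchanges two adjacent alternatives, points pass from one to the other, and no other majority comparison is affected.
Starting from a complete tie, we first use such swaps to make an alternative $x$ both the Condorcet loser and the winner under $f$.
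We then use swaps \textit{between two rivals of $x$}, chosen so that they almost cancel under $f$ but accumulate under $f'$.
These swaps leave the scores and the majority comparisons of $x$ untouched, so we can continue until a rival overtakes $x$ under $f'$.
Because the two tasks are separated, the position of the two rules relative to the Borda rule plays no role.

Our argument is related to two strands of literature.
The first compares scoring rules with each other and with majority voting.
\citet{lepelley2000} computed how often scoring rules elect a Condorcet loser among three alternatives.
\citet{saari1989,saari1999} used the linearity of vote totals to show how freely non-Borda outcomes can depart from majority outcomes.
\citet{daugherty2009} and \citet{anderson2019} extended and reproved results of Saari on prescribing the outcomes of several scoring rules at once.
We share this linear viewpoint but use none of these theorems.

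The second strand builds profiles from local changes, and our tools come from it.
Adjusting one majority comparison at a time is the idea of \citet{mcgarvey1953}.
Transferring points by exchanging two alternatives in a tied profile is a known device in computational social choice; see \citet[Lemma B.1]{hemaspaandra2014} and, for a related construction, \citet{betzler2010}.
\citet{kelly2018} used opposite swaps of an adjacent pair to distinguish the Borda rule from the other scoring rules, and our first step rests on the same observation.
Uniform profiles also appear, as padding, in the induction of \citet{doi2026}.
What we add is the second step and the resulting direct proof.

Section \ref{sec:model} fixes the notation.
Section \ref{sec:result} states the results and illustrates the construction, and Section \ref{sec:conc} closes the discussion.
The complete proofs are in the Appendix.

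\section{Model}
\label{sec:model}

We work in the setting of \citet{doi2026}.
The set of alternatives is $X=\{x_1,\dots,x_m\}$, where $m\ge 3$.
A \textbf{\textit{preference profile}} $\succsim=(\succsim_i)_{i\in N}$ assigns a linear order on $X$ to each member of a finite set $N$, drawn from a countably infinite pool of voters.
We write $\mathcal{D}$ for the set of all profiles, with $N$ allowed to vary, and $r(x,\succsim_i)\in\{1,\dots,m\}$ for the rank of $x$ in $\succsim_i$, where rank $1$ is the best.

A \textbf{\textit{score vector}} is a real vector $s$ with $1=s(1)\ge\cdots\ge s(m)=0$.
Its \textbf{\textit{scoring rule}} selects the alternatives with the largest total score:
\[
  f^s(\succsim)=\argmax_{x\in X}\sum_{i\in N}s(r(x,\succsim_i)).
\]
The \textbf{\textit{Borda rule}} $f^B$ has the score vector $s^B(j)=(m-j)/(m-1)$.

An alternative $x$ is a \textbf{\textit{Condorcet loser}} at $\succsim$ if, for every $y\ne x$, more than half of the voters rank $y$ above $x$.
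Let $L(f)$ be the set of profiles $\succsim\in\mathcal{D}$ at which $f(\succsim)$ contains a Condorcet loser.
Then $f$ \textbf{\textit{CL-dominates}} $f'$ if $L(f)\subsetneq L(f')$.

\section{Main results}
\label{sec:result}

The three statements below are known, and we prove all of them from the definitions.
The first is classical.

\begin{theorem}[Fishburn and Gehrlein, 1976; Okamoto and Sakai, 2019]
  \label{thm:FG}
  A scoring rule $f$ satisfies $L(f)=\emptyset$ if and only if $f=f^B$.
\end{theorem}

The substance of the main theorem lies in the following proposition.

\begin{proposition}[Doi and Nakamura, 2026]
  \label{prop:existence}
  Let $f$ and $f'$ be distinct scoring rules with $f\ne f^B$. At some profile $\succsim\in\mathcal{D}$,
  \begin{itemize}
    \item[(1)] $x_1$ is a Condorcet loser,
    \item[(2)] $f(\succsim)=\{x_1\}$, and
    \item[(3)] $x_1\notin f'(\succsim)$.
  \end{itemize}
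\end{proposition}

Together, these two statements give the main theorem.

\begin{theorem}[Doi and Nakamura, 2026]
  \label{thm:main}
  Let $f$ and $f'$ be scoring rules with $f'\ne f^B$. Then $f$ CL-dominates $f'$ if and only if $f=f^B$.
\end{theorem}

We illustrate the idea behind Proposition \ref{prop:existence} with an example, which the proof does not rely on.

\paragraph{A three-alternative example.}
Let $s=(1,\frac14,0)$, and let $s'=(1,0,0)$ be the plurality vector.
Start with twelve voters for each ranking of $x$, $y$, and $z$.
A swap in the top two places moves $\frac34$ of a point under $s$ and one point under $s'$.
A swap in the bottom two places moves $\frac14$ of a point under $s$ and nothing under $s'$.

In Step 1, $x$ overtakes each rival once at the top and is overtaken by that rival twice at the bottom.
Then $x$ loses both majority votes by $35$ to $37$, yet wins under both rules.
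In Step 2, $y$ overtakes $z$ four times at the top and is overtaken by $z$ twelve times at the bottom.
This changes no total under $s$, but it makes $y$ the plurality winner (Table \ref{tab:example}).

\begin{table}[h]
  \centering
  \small
  \caption{Numbers of voters with each ranking, and total scores of $(x,y,z)$}
  \label{tab:example}
  \begin{tabular}{|l|cccccc|c|c|} \hline
    & $xyz$ & $xzy$ & $yxz$ & $yzx$ & $zxy$ & $zyx$ & Under $s$ & Under $s'$ \\ \hline
    Start & 12 & 12 & 12 & 12 & 12 & 12 & $(30,30,30)$ & $(24,24,24)$ \\ \hline
    Step 1 & 13 & 13 & 9 & 14 & 9 & 14 & $(30.5,29.75,29.75)$ & $(26,23,23)$ \\ \hline
    Step 2 & 1 & 25 & 9 & 18 & 9 & 10 & $(30.5,29.75,29.75)$ & $(26,27,19)$ \\ \hline
  \end{tabular}
\end{table}

\paragraph{The general case.}
The same two steps work for every $m$.
Since scores may be irrational, the swaps of Step 2 need not cancel exactly under $s$.
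Rounding leaves an error of less than one point, and we give $x$ a lead in Step 1 that absorbs it.

\section{Conclusion}
\label{sec:conc}

We have derived the theorem of \citet{doi2026} from one family of profiles, in which each hypothesis has a single role.
Because $f$ is not the Borda rule, an alternative can gain points from a rival while losing votes to it.
Because $f'$ differs from $f$, a transfer of points can be small under $f$ and large under $f'$.
Because there are at least three alternatives, this transfer can be made without moving the Condorcet loser.

\section*{Appendix: Proofs}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Proposition \ref{prop:existence}}

Let $s$ and $s'$ be the score vectors of $f$ and $f'$, and define their gaps by
\[
  d_j=s(j)-s(j+1),\qquad d'_j=s'(j)-s'(j+1)\qquad (j=1,\dots,m-1).
\]
The gaps of each vector are nonnegative and sum to $1$.

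In a \textit{swap} $u\xrightarrow{j}v$, one voter who has $u$ at rank $j$ and $v$ at rank $j+1$ exchanges them.
This moves $d_j$ points from $u$ to $v$ under $s$, and $d'_j$ points under $s'$.
It also moves one vote from $u$ to $v$ in the majority comparison between them.
No other score or comparison changes.

Any list of $K$ swaps yields a profile as follows.
Start with $K$ voters for each linear order on $X$.
By symmetry, all majority comparisons are tied, and so are all total scores under each rule.
Every swap has at least $K$ eligible voters in this profile, so we can carry out the $K$ swaps on distinct voters, and their effects add up.
Let $\succsim$ be the profile obtained from the list given in the next two steps.

\medskip
\noindent\textbf{Step 1: Swaps between $x_1$ and its rivals.}
Since $s\ne s^B$, there are $k$ and $\ell$ with $d_k>d_\ell$.
Choose a positive integer $n$ so large that
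\[
  \delta:=nd_k-(n+1)d_\ell\ge 1.
\]
For each $v\ne x_1$, list $n$ swaps $v\xrightarrow{k}x_1$ and $n+1$ swaps $x_1\xrightarrow{\ell}v$.
The net transfer from each $v$ to $x_1$ is $\delta$ under $s$, and $\delta':=nd'_k-(n+1)d'_\ell\le n$ under $s'$.

\medskip
\noindent\textbf{Step 2: Swaps between $x_2$ and $x_3$.}
The gap vectors $d$ and $d'$ are different and have the same sum, so there are $a$ and $b$ with $d'_a>d_a$ and $d_b>d'_b\ge 0$.
Choose a positive integer $p$ with $p(d'_a-d_a)>mn$, and put $q=\lfloor pd_a/d_b\rfloor$.
List $p$ swaps $x_3\xrightarrow{a}x_2$ and $q$ swaps $x_2\xrightarrow{b}x_3$.
Under $s$, the net transfer from $x_3$ to $x_2$ is
\[
  \tau:=pd_a-qd_b\in[0,d_b)\subseteq[0,1).
\]
Under $s'$, since $qd'_b\le qd_b\le pd_a$, it is
\[
  \tau':=pd'_a-qd'_b\ge p(d'_a-d_a)>mn.
\]

\medskip
\noindent\textbf{Verification.}
In the majority comparison with any $v\ne x_1$, the alternative $x_1$ starts from a tie, gains $n$ votes, and loses $n+1$.
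This proves (1).
The total scores start from a tie and change as follows:
\[
  \begin{array}{c|cccc}
    & x_1 & x_2 & x_3 & \text{any other alternative} \\ \hline
    \text{under } s & (m-1)\delta & -\delta+\tau & -\delta-\tau & -\delta \\
    \text{under } s' & (m-1)\delta' & -\delta'+\tau' & -\delta'-\tau' & -\delta'
  \end{array}
\]
Since $0\le\tau<1\le\delta$, only $x_1$ gains under $s$, which proves (2).
Under $s'$, the score of $x_2$ minus that of $x_1$ is $\tau'-m\delta'\ge\tau'-mn>0$, which proves (3). \qed

\subsection{Proofs of Theorems \ref{thm:FG} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:FG}]
  If $f\ne f^B$, Proposition \ref{prop:existence} with $f'=f^B$ gives $L(f)\ne\emptyset$.
  For $f^B$ we recall the standard count.
  The total Borda score of $x$ is $\frac{1}{m-1}\sum_{y\ne x}|\{i\in N:x\succsim_i y\}|$.
  Its average over all $x\in X$ is $|N|/2$, while for a Condorcet loser it is less than $|N|/2$.
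  Hence $L(f^B)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Theorem \ref{thm:FG}, $L(f^B)=\emptyset\subsetneq L(f')$.
  Conversely, suppose that $L(f)\subsetneq L(f')$, so that $f\ne f'$.
  If $f\ne f^B$, then the profile of Proposition \ref{prop:existence} lies in $L(f)$ but not in $L(f')$, because a profile has at most one Condorcet loser.
  This is a contradiction, so $f=f^B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anderson et~al.(2019)]{anderson2019}
Anderson, J., B. Camara, and J. Pike (2019).
``Positional voting and doubly stochastic matrices.'' arXiv:1908.06506.

\bibitem[Betzler and Dorn(2010)]{betzler2010}
Betzler, N. and B. Dorn (2010).
``Towards a dichotomy for the possible winner problem in elections based on scoring rules.''
\textit{Journal of Computer and System Sciences}, 76, 812--836.

\bibitem[Borda(1784)]{borda1784}
Borda, J.-C. de (1784).
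``M\'emoire sur les \'elections au scrutin.''
\textit{Histoire de l'Acad\'emie Royale des Sciences}, ann\'ee 1781.

\bibitem[Daugherty et~al.(2009)]{daugherty2009}
Daugherty, Z., A. K. Eustis, G. Minton, and M. E. Orrison (2009).
``Voting, the symmetric group, and representation theory.''
\textit{American Mathematical Monthly}, 116, 667--687.

\bibitem[Doi and Nakamura(2026)]{doi2026}
Doi, R. and K. Nakamura (2026).
``Condorcet-loser dominance among scoring rules.'' arXiv:2604.05916.

\bibitem[Fishburn and Gehrlein(1976)]{fishburn1976}
Fishburn, P. C. and W. V. Gehrlein (1976).
``Borda's rule, positional voting, and Condorcet's simple majority principle.''
\textit{Public Choice}, 28, 79--88.

\bibitem[Hemaspaandra et~al.(2014)]{hemaspaandra2014}
Hemaspaandra, E., L. A. Hemaspaandra, and H. Schnoor (2014).
``A control dichotomy for pure scoring rules.'' arXiv:1404.4560.

\bibitem[Kelly and Qi(2018)]{kelly2018}
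Kelly, J. S. and S. Qi (2018).
``Balancedness of social choice correspondences.'' arXiv:1804.02990.

\bibitem[Lepelley et~al.(2000)]{lepelley2000}
Lepelley, D., P. Pierron, and F. Valognes (2000).
``Scoring rules, Condorcet efficiency and social homogeneity.''
\textit{Theory and Decision}, 49, 175--196.

\bibitem[McGarvey(1953)]{mcgarvey1953}
McGarvey, D. C. (1953).
``A theorem on the construction of voting paradoxes.''
\textit{Econometrica}, 21, 608--610.

\bibitem[Okamoto and Sakai(2019)]{okamoto2019}
Okamoto, N. and T. Sakai (2019).
``The Borda rule and the pairwise-majority-loser revisited.''
\textit{Review of Economic Design}, 23, 75--89.

\bibitem[Saari(1989)]{saari1989}
Saari, D. G. (1989).
``A dictionary for voting paradoxes.''
\textit{Journal of Economic Theory}, 48, 443--475.

\bibitem[Saari(1999)]{saari1999}
Saari, D. G. (1999).
``Explaining all three-alternative voting outcomes.''
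\textit{Journal of Economic Theory}, 87, 313--355.

\end{thebibliography}

\end{document}
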